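\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\newcommand*{\C}{\mathrel{\mathsf{C}}}
\newcommand*{\dn}{{\downarrow}}
\newcommand*{\Op}{\mathcal{O}}
\newcommand*{\Pw}{\mathcal{P}(\omega)}
\newcommand*{\Fin}{\mathrm{Fin}}

\numberwithin{equation}{section}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[First Order Duality for Sober \'Etale Groupoids]{First Order Non-Commutative Stone Duality for All Sober \'Etale Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a finitely axiomatizable class of inverse monoids, in the language of multiplication alone, which is dual to bases of arbitrary sober \'etale groupoids. The monoid can be taken countable whenever the groupoid is second countable and locally compact, with no Hausdorff assumption. For second countable groupoids with metrizable unit space, it can be taken countable exactly when the unit space is $\sigma$-compact, and no first order description of covers can do better.
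\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

A sober \'etale groupoid can be rebuilt from the inverse monoid of all its open bisections \cite{Resende,LawsonLenz}. That monoid is usually uncountable, and its defining properties involve infinite joins. Bice and Starling \cite{BS19} found a substitute with neither defect. Their $\simeq$-basic semigroups form a finitely axiomatizable class which is dual to certain bases of \'etale groupoids. No additional structure is needed, because compact containment is recovered from the order as the rather below relation. However, the groupoids must be locally compact and locally Hausdorff, and even this is not enough when the unit space fails to be Hausdorff \cite[\S6.2]{BS19}.

Later work weakened these hypotheses at various costs. The locally Hausdorff groupoids of \cite{BS21} are built from an additional relation, using axioms that quantify over finite subsets. For spaces, Bice and Kubi\'s \cite{BiceKubis} treat locally closed compact $T_1$ spaces, and Bice \cite{Bice} treats all locally compact sober spaces by making compact containment a primitive relation. He also observes that one lattice can be a basis of two different locally compact sober spaces, so this relation is not determined by the order on an arbitrary basis. Abbadini and Jung \cite{AbbadiniJung} reach all sober spaces with a second sort for compact sets, but their structures are directed complete and so again second order.

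We remove both local compactness and the Hausdorff conditions while keeping a finite list of axioms about multiplication alone. If size were no concern this would be easy, since points can be read off from the prime elements of a topology. The problem is to have countable monoids as well. Our way around Bice's observation is to choose the basis generically. The resulting lattice is deliberately missing certain complements, and their absence makes compactness definable.

\subsection*{Outline}

In \S\ref{secProbes} we prove a duality for monoids with a second sort of `probes', which stand for compact sets. The idea of pairing open sets with compact ones goes back to \cite{HofmannMislove,JungSunderhauf} and is central to \cite{AbbadiniJung}. The next three sections eliminate this sort. In \S\ref{secContainment} we reduce compact containment to the finiteness of discrete subspaces, in \S\ref{secGeneric} we construct bases in which that finiteness is definable, and in \S\ref{secIntrinsic} we deduce the main theorem. Optimality is the subject of \S\ref{secOptimality} and morphisms are the subject of \S\ref{secFunctoriality}.

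\subsection*{Summary}

Compact sets need not be Hausdorff, and \emph{locally compact} means that every point has a base of compact neighbourhoods. An \'etale groupoid $G$ is \emph{sober} if its unit space $G^0$ is sober. As sobriety is a local property, $G$ is then a sober space too, and every locally Hausdorff \'etale groupoid is sober. A \emph{monoid basis} of $G$ is a basis of open bisections which contains $\emptyset$ and $G^0$ and is closed under products, inverses and those binary unions that are bisections.

\begin{thm*}
There is a finitely axiomatizable class of inverse monoids, the \emph{intrinsic} monoids, with the following properties.
\begin{enumerate}
\item Each intrinsic monoid $S$ is isomorphic to a monoid basis of a sober \'etale groupoid $G(S)$ constructed from $S$. A single first order formula says when an element of $S$ is covered by an ideal of $S$.
\item Every sober \'etale groupoid $G$ is isomorphic to $G(S)$ for some intrinsic $S$.
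\item If $G$ is second countable, and $G^0$ is either locally compact or both $\sigma$-compact and locally Hausdorff, then $S$ can be taken countable.
\end{enumerate}
\end{thm*}

\begin{proof}
See Definition \ref{Intrinsic}, Theorem \ref{Duality} and Theorem \ref{Main}.
\end{proof}

For instance, the space $\mathbb{Q}$ and the transformation groupoid of any countable group acting on it come from countable intrinsic monoids. Among metrizable unit spaces, nothing more is possible.

\begin{thm*}
A second countable \'etale groupoid with metrizable unit space comes from a countable intrinsic monoid if and only if its unit space is $\sigma$-compact. If it is not $\sigma$-compact, then no countable structure describes its basic covers by a first order formula.
\end{thm*}

\begin{proof}
See Theorem \ref{Optimal} and Corollary \ref{Exact}.
\end{proof}

The duality is also an equivalence of categories, with partial continuous functors on the groupoid side -- see Theorem \ref{Functors}.

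Two bounds are proved only when probes are kept as a second sort (Proposition \ref{Size}). A locally compact sober \'etale groupoid of uncountable weight $\kappa$ then has a description of size $\kappa$, and a second countable one has a countable description as soon as its unit space has a countable compact network, whether or not it is locally compact. We do not know if intrinsic monoids always achieve these bounds. Note also that our construction does not extend that of \cite{BS19} monoid by monoid. For example, we associate the discrete space $\omega$ to the Boolean algebra $\Pw$, rather than its Stone space.

\section{Probes}\label{secProbes}

An inverse monoid with zero is \emph{distributive} if compatible pairs have joins and multiplication distributes over them. Its idempotents form a bounded distributive lattice whose meet is the product. We refer to \cite{Lawson} for the basic algebra. Every monoid basis is distributive, with inclusion as its order and unions as its joins.

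\begin{center}
\textbf{In this section $S$ is a distributive inverse monoid with idempotents $E$.}
\end{center}

An \emph{ideal} of $S$ or $E$ is a non-empty down-set closed under existing binary joins. We write $t^\geq=\{s:s\leq t\}$. Filters are non-empty and prime filters are proper.

\subsection{Axioms}

Given a set $K$ and a relation $\lhd\subseteq K\times E$, let $k^\lhd=\{e:k\lhd e\}$. For $e,f\in E$, $s\in S$ and $D\subseteq S$, define
\begin{align*}
e\prec f\quad&\Leftrightarrow\quad\exists k\lhd f\ \forall g\in k^\lhd\ (e\leq g).\\
s\C D\quad&\Leftrightarrow\quad\forall k\lhd s^{-1}s\ \exists e\in k^\lhd\ (se\in D).
\end{align*}
One can picture $k\lhd e$ as saying that $k$ is compactly contained in $e$, and $s\C D$ as saying that $D$ covers $s$.

\begin{dfn}
We call $(S,K,\lhd)$ a \emph{probed monoid} if, for all $k\in K$, $s,t\in S$ and $e,f\in E$,
\begin{gather}
\tag{Up}\label{Up}k\lhd e\leq f\quad\Rightarrow\quad k\lhd f.\\
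\tag{Transport}\label{Transport}\exists l\in K\ \forall g\in E\ (l\lhd g\ \Leftrightarrow\ k\lhd s^{-1}gs\vee f).\\
\tag{Filtration}\label{Filtration}k\lhd e\quad\Rightarrow\quad k^\lhd\text{ is closed under products, or }\exists g\ (k\lhd g\prec e).\\
\tag{Separation}\label{Separation}s\C t^\geq\quad\Rightarrow\quad s\leq t.
\end{gather}
\end{dfn}

These are finitely many first order conditions.

\subsection{The Spectrum}

Fix a probed monoid. Call a subset of $E$ \emph{round} if it is a union of sets of the form $k^\lhd$. The second part of the next lemma is a version of the prime filter theorem, like \cite[\S2]{Bice}.

\begin{lem}\label{PrimeFilter}\
\begin{enumerate}
\item If $k\lhd e$ then there is a round filter $F$ with $e\in F\subseteq k^\lhd$.
\item A round filter $F$ disjoint from an ideal $I\subseteq E$ extends to a round prime filter disjoint from $I$.
\end{enumerate}
\end{lem}

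\begin{proof}
(1) If $k^\lhd$ is closed under products, take $F=k^\lhd$. Otherwise \eqref{Filtration} gives $e_0=e,e_1,\ldots\in k^\lhd$ with $e_{n+1}\prec e_n$. This sequence is decreasing, so its upward closure $F$ is a filter in $k^\lhd$. If $l$ witnesses $e_{n+1}\prec e_n$ then $l^\lhd\subseteq F$, and $l^\lhd$ contains everything above $e_n$. Thus $F$ is round.

(2) Extend $I$ to an ideal $J$ maximal among those disjoint from $F$. As $E$ is distributive, $x=E\setminus J$ is a prime filter containing $F$. Given $e\in x$, maximality gives $j\in J$ with $e\vee j\in F$, so $e\vee j\in k^\lhd\subseteq F$ for some $k$. By \eqref{Transport} with $s=1$, we have $l$ with $l^\lhd=\{g:k\lhd g\vee j\}$. This set contains $e$. It is disjoint from $J$, because $F$ is. Thus $x$ is round.
\end{proof}

Let $X$ be the set of round prime filters of $E$, with the topology generated by the sets $X_e=\{x\in X:e\in x\}$. The map $e\mapsto X_e$ is a bounded lattice homomorphism, so these sets form a basis.

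\begin{prp}\label{Covers}
The space $X$ is sober and, for every ideal $I\subseteq E$,
\[X_e\subseteq\bigcup_{i\in I}X_i\qquad\Leftrightarrow\qquad\forall k\lhd e\ (k^\lhd\cap I\neq\emptyset).\]
\end{prp}

\begin{proof}
Clearly $X$ is $T_0$. If $C\subseteq X$ is closed and irreducible then $x=\bigcup C=\{e:X_e\cap C\neq\emptyset\}$ is a prime filter. It is round, being a union of round sets, and its closure is $\{y:y\subseteq x\}=C$.

If the right side holds and $x\in X_e$, then $e\in k^\lhd\subseteq x$ for some $k$, so $x$ meets $I$. If it fails, Lemma \ref{PrimeFilter} gives $x\in X_e$ disjoint from $I$.
\end{proof}

\subsection{Groupoids}

For $s\in S$ and $x\in X_{s^{-1}s}$, put
\[s\cdot x=\{e:s^{-1}es\in x\}.\]
This is a prime filter, since $e\mapsto s^{-1}es$ preserves meets, joins and $0$. It is round, by \eqref{Transport} with $f=0$. The preimage of $X_e$ under $x\mapsto s\cdot x$ is $X_{s^{-1}es}$, and we get an action of $S$ on $X$ by partial homeomorphisms.

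Let $G(S)$ be the groupoid of germs of this action (see \cite[\S4]{Exel}; the construction uses no separation or compactness). Its elements are the classes $[s,x]$, for $x\in X_{s^{-1}s}$, where $[s,x]=[t,x]$ if and only if $se=te$ for some $e\in x$. It is \'etale with unit space $X$. The sets $O_s=\{[s,x]:x\in X_{s^{-1}s}\}$ form a basis of open bisections, with $O_{st}=O_sO_t$ and $O_{s^{-1}}=O_s^{-1}$.

\begin{dfn}
A \emph{probed basis} of an \'etale groupoid is a monoid basis $S$, together with $K$ and $\lhd$, satisfying \eqref{Up}, \eqref{Transport}, \eqref{Filtration} and, for all ideals $I\subseteq E$ and all units $x$,
\begin{align}
\tag{Compact}\label{Compact}k\lhd e\subseteq\textstyle\bigcup I\quad&\Rightarrow\quad k^\lhd\cap I\neq\emptyset.\\
\tag{Network}\label{Network}x\in e\in E\quad&\Rightarrow\quad\exists k\lhd e\ (x\in\textstyle\bigcap k^\lhd).
\end{align}
\end{dfn}

\begin{thm}\label{Duality}\
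\begin{enumerate}
\item If $S$ is a probed monoid then $s\mapsto O_s$ is an isomorphism onto a probed basis of the sober \'etale groupoid $G(S)$. For every ideal $D\subseteq S$,
\begin{equation}\label{CoverFormula}
O_s\subseteq\bigcup_{d\in D}O_d\qquad\Leftrightarrow\qquad s\C D.
\end{equation}
\item Every probed basis $S$ of a sober \'etale groupoid $G$ is a probed monoid, and there is an isomorphism $G\to G(S)$ taking each $s\in S$ onto $O_s$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By distributivity, $I=\{e:se\in D\}$ is an ideal of $E$. A germ $[s,x]$ lies in some $O_d$ with $d\in D$ exactly when $x$ meets $I$, so Proposition \ref{Covers} gives \eqref{CoverFormula}. Taking $D=t^\geq$ and using \eqref{Separation}, we get $O_s\subseteq O_t\Leftrightarrow s\leq t$. Also $O_{s\vee t}=O_s\cup O_t$, as $(s\vee t)^{-1}(s\vee t)=s^{-1}s\vee t^{-1}t$. If $O_s\cup O_t$ is a bisection then $O_{s^{-1}t},O_{st^{-1}}\subseteq O_1$, so $s$ and $t$ are compatible and $s\vee t$ exists. Thus we have a monoid basis. Proposition \ref{Covers} gives \eqref{Compact} and roundness gives \eqref{Network}.

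(2) Suppose $g\in s\setminus t$, and apply \eqref{Network} to $g^{-1}g\in s^{-1}s$. For the resulting $k$, every $e\in k^\lhd$ has $g\in se$, so $se\nleq t$. This proves \eqref{Separation}.

For $x\in G^0$, the prime filter $E_x=\{e:x\in e\}$ is round, by \eqref{Network}. Conversely, let $P$ be a round prime filter and let $C=G^0\setminus\bigcup(E\setminus P)$. By \eqref{Compact}, every $e\in P$ meets $C$, so $P$ consists exactly of the $e\in E$ meeting $C$. As $P$ is a filter and $E$ is a basis, the closed set $C$ is irreducible. By sobriety, $P=E_x$ for a unique $x$.

If $g\in s$ and $h\in t$ have the same source $x$, then $g=h$ if and only if $se=te$ for some $e\in E_x$. Hence $g\mapsto[s,E_{g^{-1}g}]$ is a well defined bijection taking $s$ onto $O_s$, and so a homeomorphism. It preserves the groupoid structure because $s\cdot E_{g^{-1}g}=E_{gg^{-1}}$.
\end{proof}

\subsection{Size}

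Given any $K_0$ and $\lhd$ satisfying \eqref{Up}, their \emph{transport closure} is $K=K_0\times S\times E$ with
\[(k,s,f)\lhd e\qquad\Leftrightarrow\qquad k\lhd s^{-1}es\vee f.\]
It satisfies \eqref{Up} and \eqref{Transport}, because
\[s^{-1}(t^{-1}et\vee g)s\vee f=(ts)^{-1}e(ts)\vee(s^{-1}gs\vee f).\]
We identify $k$ with $(k,1,0)$. The map $e\mapsto s^{-1}es\vee f$ preserves products and, on open sets, directed unions. So the transport closure inherits \eqref{Compact} and \eqref{Network}, as well as the property that every $k^\lhd$ is closed under products.

A \emph{compact network} of a space is a family $\mathcal{N}$ of compact sets such that every open set is a union of members of $\mathcal{N}$.

\begin{prp}\label{Size}
Let $\kappa$ be infinite. A sober \'etale groupoid $G$ has a probed basis with $|S|,|K|\leq\kappa$ if and only if $G$ has weight at most $\kappa$ and $G^0$ has a compact network of size at most $\kappa$. When $G$ is locally compact, the condition on the weight suffices.
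\end{prp}

\begin{proof}
A basis of at most $\kappa$ open bisections generates a monoid basis of size at most $\kappa$. Take the transport closure of the network, with inclusion for $\lhd$. In the locally compact case, a network is obtained by choosing a compact set between each pair of basic open sets of $G^0$, whenever there is one.

Conversely, for each pair $k\lhd e$ choose $F$ as in Lemma \ref{PrimeFilter}(1) and let $C=\{x\in X:F\subseteq x\}$. By Lemma \ref{PrimeFilter}(2), any ideal of $E$ covering $C$ meets $F$, and so has a member containing $C$. Hence $C$ is compact. If $e\in k^\lhd\subseteq x$ then $x\in C\subseteq X_e$, so these sets form a network.
\end{proof}

\section{Compact Containment}\label{secContainment}

\begin{center}
\textbf{In this section $X$ is a second countable sober space.}
\end{center}

Let $\Op(X)$ be its topology and write $\dn x$ for the closure of $\{x\}$. For $Z\subseteq X$ and open $b$, let $Z\Subset b$ mean that every open cover of $b$ has a finite subfamily covering $Z$. For open $a$ and $c$, the set $a\setminus c$ is compact if and only if $a\setminus c\Subset a$. A non-empty set $Y\subseteq X$ is \emph{filtered} if $Y\cap\dn y\cap\dn y'\neq\emptyset$ for all $y,y'\in Y$.

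\subsection{Obstructions}

The following dichotomy is in the spirit of the Ginsburg--Sands theorem \cite{GinsburgSands}.

\begin{lem}\label{Obstruction}
Let $b$ be open and $Z\subseteq b$. Then $Z\not\Subset b$ if and only if one of the following holds.
\begin{enumerate}
\item There is an infinite discrete $D\subseteq Z$ such that every point of $b$ has a neighbourhood meeting $D$ in a finite set.
\item For some $z\in Z$, the set $Y=Z\cap\dn z$ is filtered and $b\cap\bigcap_{y\in Y}\dn y=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies $Z\not\Subset b$. Under (2), the sets $X\setminus\dn y$, for $y\in Y$, form a directed cover of $b$, and none of them contains $Z$.

Now suppose $Z\not\Subset b$. By second countability, we have open sets $V_0\subseteq V_1\subseteq\cdots$ covering $b$, none of which contains $Z$. Call $z\in Z$ \emph{small} if $Z\cap\dn z\subseteq V_n$ for some $n$.

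First assume each $Z\setminus V_n$ contains a small point. Choose $n_0<n_1<\cdots$ and $x_i\in Z\setminus V_{n_i}$ with $Z\cap\dn x_i\subseteq V_{n_{i+1}}$. Then $V_{n_{i+1}}\setminus\bigcup_{j<i}\dn x_j$ contains $x_i$ and no other term, and each $V_n$ contains finitely many terms. So (1) holds.

Otherwise some $Z'=Z\setminus V_n$ has no small points. Note that $Z\cap\dn z\subseteq Z'$ for all $z\in Z'$. Suppose some such $Y=Z\cap\dn z$ is filtered. Each $x\in b$ lies in some $V_m$, and any $y\in Y\setminus V_m$ has $x\notin\dn y$. So (2) holds.

If no such set is filtered then, starting from any $z_0\in Z'$, we can choose $y_i,z_{i+1}\in Z\cap\dn z_i$ with $Z\cap\dn y_i\cap\dn z_{i+1}=\emptyset$. The sets $Z\cap\dn y_i$ are pairwise disjoint. Pick $x_i\in(Z\cap\dn y_i)\setminus V_i$. Each $V_m$ contains finitely many terms, each term lies in some $V_m$, and $x_i\notin\dn x_j$ for $i\neq j$. Hence the terms form a discrete set, and (1) holds.
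\end{proof}

\subsection{Definability}\label{ssDefinability}

The points of $X$ correspond to the prime elements $p=X\setminus\dn x$ of $\Op(X)$, with $x\in e$ if and only if $e\nsubseteq p$. We can also quantify over discrete subsets. For open $c$, let
\[D(c)=\{x\notin c:U\setminus c\subseteq\dn x\text{ for some open }U\ni x\}.\]
Suppose $U$ witnesses $x\in D(c)$, and $y\in U\cap D(c)$. Then $y\in\dn x$, so $x$ lies in the open set witnessing $y\in D(c)$. Thus $x\in\dn y$ and $x=y$. This shows that $U$ isolates $x$ in $D(c)$.

Conversely, let $D$ be discrete and $c=X\setminus\overline{D}$. If $U$ is open and $U\cap D=\{x\}$ then $U\cap\overline{D}\subseteq\dn x$, so $D\subseteq D(c)$. As $D$ is dense in the discrete set $D(c)$, we have $D=D(c)$.

Let $\Fin(c)$ mean that $D(c)$ is finite. Lemma \ref{Obstruction} now gives the following.

\begin{cor}\label{Formula}
One first order formula, independent of $X$, defines the ternary relation $a\setminus c\Subset b$ in $(\Op(X),\subseteq,\Fin)$.\qed
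\end{cor}

Spaces with no infinite discrete subspace, which are studied in \cite{GoubaultPouzet}, will need separate treatment.

\begin{lem}\label{Thin}
If $X$ has no infinite discrete subspace then there is a countable $Y\subseteq X$ such that $Y\cap U\cap\dn x\neq\emptyset$ whenever $U$ is open and $x\in U$.
\end{lem}

\begin{proof}
It suffices to find such a $Y$ for each $U$ in a countable basis. If there were none, we could choose $x_\alpha\in U$, for $\alpha<\omega_1$, with $x_\beta\notin\dn x_\alpha$ whenever $\beta<\alpha$.

Any uncountable $W\subseteq\omega_1$ contains some $\beta$ such that $x_\alpha\notin\dn x_\beta$ for uncountably many $\alpha\in W$. Otherwise we could select a strictly decreasing $\omega_1$-sequence of closed sets $\dn x_\alpha$, contradicting second countability. For each such $\alpha>\beta$, some basic neighbourhood of $x_\beta$ omits $x_\alpha$. One neighbourhood works for an uncountable set $W'\subseteq W$ of these $\alpha$. Repeat the argument inside $W'$, and so on. We get points $x_{\beta_n}$ each of which has both a neighbourhood and a closure omitting all the later ones. They form an infinite discrete set, a contradiction.
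\end{proof}

\section{Generic Bases}\label{secGeneric}

\begin{center}
\textbf{In this section $G$ is a second countable sober \'etale groupoid and $X=G^0$.}
\end{center}

We enlarge a countable elementary sublattice of $\Op(X)$ by open sets which depend monotonically on a generic $A\subseteq\omega$. A set and its complement cannot both depend on $A$ in this way unless they are constant. The same mechanism underlies the quasi-minimality of generic enumeration degrees (see \cite{Copestake}).

\subsection{Polynomials}

We identify $N\in\omega$ with $\{0,\ldots,N-1\}$. A \emph{cone} is a set $\{B\subseteq\omega:B\cap N=\tau\}$, where $\tau\subseteq N$. The cones form a basis of the Cantor topology on $\Pw$. Let $\mathcal{D}_d$ consist of the up-sets of $\Pw$ generated by finitely many (possibly no) sets of size at most $d$. Each member of $\mathcal{D}_d$ is clopen.

\begin{lem}\label{Upsets}
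If $\mathcal{G}_0\supseteq\mathcal{G}_1\supseteq\cdots$ are up-sets of $\Pw$, each generated by sets of size at most $d$, then $\mathcal{H}=\bigcap_n\overline{\mathcal{G}_n}$ is in $\mathcal{D}_d$.
\end{lem}

\begin{proof}
The closure of an up-set is an up-set, so $\mathcal{H}$ is a compact up-set. Given $B\in\mathcal{H}$, choose $R_n\in\mathcal{G}_n$ with $|R_n|\leq d$ and $R_n\cap n\subseteq B$. Any cluster point $R$ of $(R_n)$ satisfies $|R|\leq d$, $R\subseteq B$ and $R\in\mathcal{H}$. So $\mathcal{H}$ is a union of open sets $\{B:R\subseteq B\}$ with $|R|\leq d$. By compactness, finitely many suffice.
\end{proof}

\begin{dfn}
A \emph{polynomial} is a map $u:\Pw\to\Op(X)$ such that, for some $d$ and all $x\in X$,
\[\{B:x\notin u(B)\}\in\mathcal{D}_d.\]
\end{dfn}

Polynomials reverse inclusion, and `$x\in u(B)$' is a clopen condition on $B$. Constant maps are polynomials. So are the pointwise union and intersection of two polynomials, and so is $B\mapsto s^{-1}u(B)s$, for any open bisection $s$.

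Fix a countable elementary submodel $M$ of a sufficiently large $H_\theta$ with $G\in M$. Recall that every countable set belonging to $M$ is a subset of $M$. By the Baire category theorem, we can also fix $A\subseteq\omega$ lying on the boundary of no open subset of $\Pw$ in $M$. Thus, for closed $\mathcal{F}\in M$ and open $\mathcal{G}\in M$,
\begin{equation}\tag{Generic}\label{Generic}
A\in\mathcal{F}\ \Rightarrow\ A\in\mathcal{F}^\circ\qquad\text{and}\qquad A\in\overline{\mathcal{G}}\ \Rightarrow\ A\in\mathcal{G}.
\end{equation}
Define
\begin{align*}
E_0&=\Op(X)\cap M.\\
E&=\{u(A):u\in M\text{ is a polynomial}\}.\\
S&=\{se:s\in M\text{ is an open bisection and }e\in E\}.
\end{align*}

\begin{prp}
The set $S$ is a countable monoid basis of $G$ with idempotents $E$.
\end{prp}

\begin{proof}
The set $E$ is a lattice containing $E_0$ and closed under conjugation by open bisections in $M$. It follows that $S$ is closed under products and inverses and has idempotents $E$. It is a basis because $M$ contains a countable basis of open bisections.

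Suppose $su(A)\cup tv(A)$ is a bisection, where $s,t,u,v\in M$. The set of $B$ for which $su(B)\cup tv(B)$ is a bisection belongs to $M$. It is closed, since any failure is witnessed by two arrows. By \eqref{Generic}, it contains a cone around $A$, and hence some $A\cap N$. Then $r=su(A\cap N)\cup tv(A\cap N)$ is an open bisection in $M$ containing $su(A)\cup tv(A)$. So this union equals $r(s^{-1}su(A)\cup t^{-1}tv(A))\in S$.
\end{proof}

\subsection{Complements}

Say $e\in E$ is \emph{complemented on} $D\subseteq X$ if $f\cap D=D\setminus e$ for some $f\in E$.

\begin{lem}\label{Rigid}
If $u,D\in M$ and $u(A)$ is complemented on $D$, then $B\mapsto u(B)\cap D$ is constant on some cone around $A$.
\end{lem}

\begin{proof}
Take a polynomial $v\in M$ with $v(A)\cap D=D\setminus u(A)$. The set of $B$ with $v(B)\cap D=D\setminus u(B)$ is closed and in $M$, so it contains a cone around $A$. On this cone, $u(B)\cap D$ both preserves and reverses inclusion. It therefore always equals its value at the least element of the cone.
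\end{proof}

\begin{prp}\label{Finite}
A discrete set $D\in M$ is finite if and only if every $e\in E$ is complemented on $D$.
\end{prp}

\begin{proof}
If $D$ is finite then each of its subsets is the trace of a member of $E_0$. Otherwise, $D$ has an injective enumeration $(x_j)$ in $M$. Put
\[Z=\bigcap_N\overline{\{x_j:j\geq N\}}\qquad\text{and}\qquad u(B)=X\setminus\big(Z\cup\overline{\{x_j:j\in B\}}\big).\]
A point $x\notin Z$ lies in $\dn x_j$ for only finitely many $j$, and $x\notin u(B)$ exactly when $B$ contains one of these $j$. So $u$ is a polynomial with $d=1$. As $u(B)\cap D=\{x_j:j\notin B\}$ is constant on no cone, Lemma \ref{Rigid} shows that $u(A)$ is not complemented on $D$.
\end{proof}

\subsection{Implications}

For open $e$ and $f$, let $e\to f$ be the largest open set whose intersection with $e$ lies in $f$. As $E$ is a basis, $e\to f\in E$ if and only if there is a largest $h\in E$ with $he\leq f$. This is a first order condition in $E$.

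If $D$ is discrete and $c=X\setminus\overline{D}$ then, for any open $e$,
\begin{equation}\label{Trace}
(e\to c)\cap D=D\setminus e.
\end{equation}
Indeed, $\subseteq$ is clear. Each $x\in D\setminus e$ has an open neighbourhood $U$ with $U\setminus c\subseteq\dn x\subseteq X\setminus e$, so $U\subseteq e\to c$.

The next result is the main step.

\begin{thm}\label{Ground}
$E_0=\{e\in E:e\to f\in E\text{ for all }f\in E\}$.
\end{thm}

\begin{proof}
First take $e\in E_0$ and $f=u(A)$, where $u\in M$ is a polynomial with bound $d$. Fix a countable basis $\mathcal{B}\in M$ of $X$. For $U\in\mathcal{B}$, the set
\[\mathcal{G}_U=\{B:U\cap e\nsubseteq u(B)\}\]
is an open up-set in $M$, generated by sets of size at most $d$. Define $v\in M$ by
\[v(B)=\bigcup\{U\in\mathcal{B}:B\notin\overline{\mathcal{G}_U}\}.\]
If $(U_n)$ is a decreasing neighbourhood base at $x$ from $\mathcal{B}$, then $\{B:x\notin v(B)\}=\bigcap_n\overline{\mathcal{G}_{U_n}}$. So $v$ is a polynomial, by Lemma \ref{Upsets}. By \eqref{Generic},
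\[v(A)=\bigcup\{U\in\mathcal{B}:A\notin\mathcal{G}_U\}=e\to f.\]

Now take $e=u(A)\notin E_0$, where $u\in M$ is a polynomial with bound $d$. Say that $D\subseteq X$ is \emph{unstable over} a cone $\Gamma$ if $B\mapsto u(B)\cap D$ is constant on no subcone of $\Gamma$. The map $u$ is constant on no cone around $A$, as otherwise $e=u(A\cap N)\in M$ for some $N$. The sets $B$ sharing this property with $A$ form a closed set in $M$. So $X$ is unstable over some cone $\Gamma_0\ni A$, by \eqref{Generic}.

\emph{Claim.} Every subcone of $\Gamma_0$ contains a cone over which some discrete set is unstable.

Let the subcone be $\{B:B\cap N_0=\tau\}$, and put $\tau_N=\tau\cup[N_0,N)$ for $N_0\leq N\leq\omega$. For finite $N$, the cone $\{B:B\cap N=\tau_N\}$ has least element $\tau_N$ and greatest element $\tau_\omega$, so $u(\tau_N)\supsetneq u(\tau_\omega)$. We can therefore choose $x_j$, $R_j$ and $N_{j+1}>N_j$ recursively so that
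\begin{enumerate}
\item $x_j\in u(\tau_{N_j})$,
\item $|R_j|\leq d$, $R_j\subseteq\tau_{N_{j+1}}$ and $x_j\notin u(R_j)$, and
\item whether $x_j\in u(B)$ depends only on $B\cap N_{j+1}$.
\end{enumerate}
Some subsequence of $(R_j)$ converges to a finite set $R\subseteq\tau_\omega$. Thinning it further, we get an infinite $J\subseteq\omega$ such that, for all $j<k$ in $J$,
\[R\subseteq\tau_{N_j}\qquad\text{and}\qquad R_k\cap N_{j+1}=R.\]
Let $D=\{x_j:j\in J\}$. For $j\in J$, the open set
\[u(\tau_{N_j})\cap u(R\cup[N_{j+1},\omega))\]
contains $x_j$, by (1), (3) and $R\subseteq\tau_{N_j}$. It omits $x_k$ for every other $k\in J$, by (2), since $R_k\subseteq\tau_{N_j}$ if $k<j$ and $R_k\subseteq R\cup[N_{j+1},\omega)$ if $k>j$. So $D$ is discrete.

Put $N=N_{\min J}$ and $\Gamma=\{B:B\cap N=\tau_N\}$. Any subcone of $\Gamma$ has the form $\{B:B\cap N'=\rho\}$ with $R\subseteq\rho\subseteq\tau_{N'}$. For large $j\in J$ we have $N_j\geq N'$ and $R_j\cap N'=R$. Then both $\rho$ and $\rho\cup R_j$ lie in this subcone, and $x_j\in u(\rho)\setminus u(\rho\cup R_j)$. So $D$ is unstable over $\Gamma$, which proves the claim.

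The union of all cones over which some discrete set is unstable is an open set in $M$. By the claim its closure contains $A$, so $A$ lies in one of these cones, by \eqref{Generic}. By elementarity, the corresponding discrete set $D$ can be taken in $M$. Lemma \ref{Rigid} shows that $e$ is not complemented on $D$. By \eqref{Trace}, $e\to c\notin E$ for $c=X\setminus\overline{D}\in E_0$.
\end{proof}

\section{Intrinsic Monoids}\label{secIntrinsic}

We now turn the preceding results into definitions. Let $S$ be any distributive inverse monoid with idempotents $E$.
\begin{itemize}
\item Let $E_0$ be the set of $e\in E$ such that, for each $f\in E$, there is a largest $h\in E$ with $he\leq f$.
\item A \emph{point} is a prime element $p$ of $E_0$. It \emph{lies in} $e\in E$ if $e\nleq p$.
\item For $c\in E_0$, define the set of points $D(c)$ by evaluating the formula of \S\ref{ssDefinability} in $E_0$. Let $\Fin(c)$ mean that for each $e\in E$ there is $f\in E$ such that every point of $D(c)$ lies in exactly one of $e$ and $f$.
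\item For $a,b,c\in E_0$, define $a\setminus c\Subset b$ by evaluating the formula of Corollary \ref{Formula} in $(E_0,\leq,\Fin)$. Write $a\Subset b$ when $c=0$.
\end{itemize}
Let $K(S)$ be the transport closure of the disjoint union of three families.
\begin{enumerate}
\item[(P1)] The points $p$, with $p\lhd e\Leftrightarrow e\nleq p$.
\item[(P2)] Provided $E_0\neq E$, the pairs $(a,c)$ from $E_0$ satisfying $a\setminus c\Subset a$, with $(a,c)\lhd e\Leftrightarrow a\leq c\vee e$.
\item[(P3)] Provided $E_0\neq E$ and every point of every $b\in E_0$ lies in some $a\Subset b$, the elements $a\in E_0$, with $a\lhd e\Leftrightarrow\exists b\in E_0\ (a\Subset b\leq e)$.
\end{enumerate}

\begin{dfn}\label{Intrinsic}
We call $S$ \emph{intrinsic} if $(S,K(S),\lhd)$ is a probed monoid.
\end{dfn}

The order, inverses, joins, $K(S)$ and $\lhd$ are all defined from multiplication by fixed first order formulas. Substituting these into the axioms, we see that intrinsic monoids form a finitely axiomatizable class of semigroups. Likewise, the right side of \eqref{CoverFormula} becomes a first order statement about $(S,\cdot,D)$ and $s$.

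\begin{thm}\label{Main}
Every sober \'etale groupoid $G$ has an intrinsic monoid basis $S$ with $G\cong G(S)$. If $G$ is second countable, and $X=G^0$ is locally compact or both $\sigma$-compact and locally Hausdorff, then $S$ can be taken countable.
\end{thm}

\begin{proof}
By Theorem \ref{Duality}(2), it suffices to make $(S,K(S),\lhd)$ a probed basis. Both \eqref{Up} and \eqref{Transport} are automatic.

For the first statement, let $S$ consist of all open bisections. Then $E_0=E=\Op(X)$, so only (P1) is present. These probes are the points of $X$, with membership for $\lhd$, and the remaining conditions are immediate.

For the second, take $S$ from \S\ref{secGeneric}. By Theorem \ref{Ground}, the two meanings of $E_0$ agree. As $M$ is elementary, $E_0$ is an elementary substructure of $(\Op(X),\subseteq,\Fin)$. So its primes correspond to the points of $X\cap M$. For $c\in E_0$, the countable set $D(c)$ is contained in $M$, and the two meanings of $\Fin(c)$ agree by Proposition \ref{Finite}. Hence the two meanings of $\Subset$ agree on $E_0$. In particular, the pairs in (P2) give compact sets $a\setminus c$.

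When (P3) is present, elementarity shows that every point of an open $b\subseteq X$ has an open neighbourhood $a\Subset b$. Since $E_0$ is a lattice basis, it follows that
\begin{equation}\label{Directed}
\{a\in E_0:a\lhd e\}\text{ is directed with union }e,\text{ for each }e\in E.
\end{equation}

\begin{itemize}
\item[\eqref{Compact}] This is clear for (P1) and (P2). For (P3), suppose $a\Subset b\subseteq\bigcup I$. By \eqref{Directed}, the $a'\in E_0$ with $a'\lhd i$ for some $i\in I$ form a directed cover of $b$. One of them contains $a$, so $a\lhd i$.

\item[\eqref{Filtration}] If (P3) is absent, every $k^\lhd$ is closed under products. If it is present and $k\lhd e$, then \eqref{Directed} and \eqref{Compact} give $a\in E_0$ with $k\lhd a$ and $a\lhd e$. The probe $a$ itself witnesses $a\prec e$.

\item[\eqref{Network}] If $X$ has no infinite discrete subspace, the set $Y$ in Lemma \ref{Thin} can be taken in $M$. Then $Y\subseteq M$ and the probes in (P1) suffice.

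Otherwise $M$ contains an infinite discrete set $D$. Every member of $E_0$ is complemented on $D$, by \eqref{Trace}, so $E_0\neq E$ by Proposition \ref{Finite}. If $X$ is locally compact then (P3) is present and \eqref{Directed} gives what we need.

Finally, let $X=\bigcup_nC_n$ be locally Hausdorff, with each $C_n$ compact. Fix a countable basis $\mathcal{B}\ni\emptyset$ closed under finite unions. Suppose $x\in C_n\cap U$, where $U$ is open and Hausdorff. As $X$ is $T_1$, we can cover $C_n\setminus U$ by some $c\in\mathcal{B}$ omitting $x$. Then $C_n\setminus c$ is a compact subset of $U$ containing $x$. It is closed in $U$, and so is a difference of two open sets. Thus $X$ has a countable compact network of such differences. Taking this network in $M$, we see that the probes in (P2) suffice.\qedhere
\end{itemize}
\end{proof}

\section{Optimality}\label{secOptimality}

We use the theorem of Kechris, Louveau and Woodin \cite{KLW} that every analytic $\sigma$-ideal of compact subsets of a compact metrizable space $Y$ is $G_\delta$ in the Vietoris topology. Applied to the compact subsets of a fixed $Z\subseteq Y$, and then restricted to singletons, it gives the following fact, which goes back to Christensen \cite{Christensen}.
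\begin{equation}\label{Christensen}
\{C\subseteq Z:C\text{ is compact}\}\text{ is analytic}\qquad\Rightarrow\qquad Z\text{ is $G_\delta$ in }Y.
\end{equation}

\begin{thm}\label{Optimal}
Let $X$ be metrizable, with a countable basis $E\ni\emptyset$ closed under finite unions. Suppose $E$ is a subset of a countable structure $\mathfrak{A}$, and $\varphi$ is a first order sentence with an extra unary predicate such that, for all ideals $I\subseteq E$,
\[\textstyle\bigcup I=X\qquad\Leftrightarrow\qquad(\mathfrak{A},I)\models\varphi.\]
Then $X$ is $\sigma$-compact.
\end{thm}

\begin{proof}
Quantifiers over $\mathfrak{A}$ amount to countable unions and intersections, so the ideals covering $X$ form a Borel subset of $2^E$. Embed $X$ in a compact metrizable space $Y$. For compact $C\subseteq Y$, consider the ideal
\[I_C=\{e\in E:\overline{e}\cap C=\emptyset\},\]
with closures taken in $Y$. The map $C\mapsto I_C$ is Borel. By regularity, $I_C$ covers $X$ if and only if $C\subseteq Y\setminus X$. By \eqref{Christensen}, $Y\setminus X$ is $G_\delta$, so $X$ is $\sigma$-compact.
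\end{proof}

\begin{cor}\label{Exact}
For a second countable \'etale groupoid $G$ with metrizable unit space, the following are equivalent.
\begin{enumerate}
\item $G\cong G(S)$ for a countable intrinsic monoid $S$.
\item The covers of $G^0$ have a description as in Theorem \ref{Optimal}.
\item $G^0$ is $\sigma$-compact.
\end{enumerate}
\end{cor}

\begin{proof}
Use \eqref{CoverFormula} for (1)$\Rightarrow$(2), Theorem \ref{Optimal} for (2)$\Rightarrow$(3) and Theorem \ref{Main} for (3)$\Rightarrow$(1).
\end{proof}

\section{Functoriality}\label{secFunctoriality}

As in \cite[\S4]{BS19}, maps are represented by relations. Let $S$ and $T$ be probed monoids and let ${\sqsubset}\subseteq S\times T$. Write $b^\sqsupset=\{a:a\sqsubset b\}$ and, for $D\subseteq T$, let $D^\sqsupset$ be the ideal generated by $\bigcup_{b\in D}b^\sqsupset$.

\begin{dfn}
We call $\sqsubset$ a \emph{morphism} if $0^\sqsupset=\{0\}$, each $b^\sqsupset$ is an ideal containing every $a\C b^\sqsupset$ and, for all ideals $D\subseteq T$,
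\begin{align}
\tag{Monotone}\label{Monotone}a\sqsubset b\leq c\quad&\Rightarrow\quad a\sqsubset c.\\
\tag{Product}\label{Product}a\sqsubset b\text{ and }a'\sqsubset b'\quad&\Rightarrow\quad aa'\sqsubset bb'\text{ and }a^{-1}\sqsubset b^{-1}.\\
\tag{Meet}\label{Meet}a\sqsubset b,c\quad&\Rightarrow\quad a\C(b^\geq\cap c^\geq)^\sqsupset.\\
\tag{Join}\label{Join}a\sqsubset b\vee c\quad&\Rightarrow\quad a\C\{b,c\}^\sqsupset.\\
\tag{Continuity}\label{Continuity}a\sqsubset b\C D\quad&\Rightarrow\quad a\C(D\cap b^\geq)^\sqsupset.
\end{align}
\end{dfn}

A \emph{partial continuous functor} is a continuous functor defined on an open subgroupoid.

\begin{thm}\label{Functors}
Partial continuous functors $\phi$ from $G(S)$ to $G(T)$ correspond bijectively to morphisms, via
\[a\sqsubset b\qquad\Leftrightarrow\qquad O_a\subseteq\phi^{-1}[O_b].\]
If $\phi$ and $\phi'$ correspond to $\sqsubset$ and $\sqsubset'$, then $\phi'\circ\phi$ corresponds to the relation $a\C(c^{\sqsupset'})^\sqsupset$. With this composition, intrinsic monoids form a category equivalent to that of all sober \'etale groupoids and partial continuous functors.
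\end{thm}

\begin{proof}
By \eqref{CoverFormula}, each $\phi$ gives a morphism and composites are as stated. Given a morphism, define for open $V\subseteq G(T)$
\[\vartheta(V)=\bigcup\{O_a:a\sqsubset b\text{ and }O_b\subseteq V\text{ for some }b\}.\]
By \eqref{Monotone} and \eqref{CoverFormula}, $a\sqsubset b$ if and only if $O_a\subseteq\vartheta(O_b)$. By \eqref{Meet}, $\vartheta$ preserves binary intersections. It preserves unions too. Indeed, $\vartheta(\emptyset)=\emptyset$, and if $O_b\subseteq\bigcup_\lambda V_\lambda$ then we can apply \eqref{Continuity} to the ideal of finite joins of elements $d$ with $O_d$ inside some $V_\lambda$, and then apply \eqref{Join}. As $G(T)$ is sober, $\vartheta=\phi^{-1}$ for a unique continuous map $\phi$ on the open set $\vartheta(G(T))$.

By \eqref{Product}, this domain is a subgroupoid, $\phi$ preserves inverses and, whenever $gh$ is defined,
\[\phi(g)\in O_b\text{ and }\phi(h)\in O_c\qquad\Rightarrow\qquad\phi(gh)\in O_{bc}.\]
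Put $x=g^{-1}g$ and $y=\phi(g)^{-1}\phi(g)$. Then $\phi(x)\in O_{b^{-1}b}$ whenever $\phi(g)\in O_b$, so $\phi(x)$ is a unit lying in every neighbourhood of $y$. Conversely, if $\phi(x)\in O_e$ with $e$ idempotent, then $\phi(g)=\phi(gx)\in O_bO_e$, so $y\in O_e$. Hence $\phi(x)=y$. Thus $\phi$ preserves sources, and likewise ranges. Now $\phi(gh)$ and $\phi(g)\phi(h)$ lie in a common bisection $O_{bc}$ and have the same source, so they are equal. The last statement follows from Theorem \ref{Main}.
\end{proof}

\begin{rmk}
The ideals in \eqref{Meet}, \eqref{Join} and \eqref{Continuity} are directed unions or sets of binary joins. So the only second order feature of these axioms is the quantifier over $D$. If $G(T)$ is locally compact, it suffices to take $D=\{c:O_c\Subset O_b\}$, as this ideal covers $b$ and lies in every ideal covering $b$. When $T$ is moreover one of the generic bases of \S\ref{secGeneric}, this ideal is definable: it consists of the $c\leq b$ with $c^{-1}c\leq e\Subset f\leq b^{-1}b$ for some $e,f\in E_0$. The morphisms into $T$ are then described by first order axioms.

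For general targets this is impossible. Let $S$ and $T$ be countable probed bases of the Cantor space and of $Q=\mathbb{Q}\cap[0,1]$. A non-empty compact $C\subseteq[0,1]$ lies in $Q$ exactly when it is the range of a continuous map from the Cantor space to $Q$. This happens exactly when there is a morphism with $1\sqsubset1$ such that, for all rational open intervals $W$,
\[C\cap W\neq\emptyset\qquad\Leftrightarrow\qquad\exists a\neq0\ \exists b\ (a\sqsubset b\subseteq W).\]
If the morphisms formed a Borel set, then \eqref{Christensen} would make $Q$ a $G_\delta$ set, which it is not.
\end{rmk}

\end{document}
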